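\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cB}{{\mathcal B}}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title{One-skeleta, Betti numbers and freeness without acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillemin and Zara proved that the cohomology ring of a three-independent
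one-skeleton with convex two-faces is a free module, with generators counted by
the combinatorial Betti numbers, provided that some linear orientation of the
graph is acyclic. Three-independence was later removed, but acyclicity was not.
We give necessary and sufficient conditions which assume neither. For an
arbitrary labeled graph, freeness is the case of equality in one inequality,
which compares a generic planar projection with the two-faces. For
three-independent one-skeleta of valence four it is equivalent to the vanishing
of the first cohomology group of the complex of two-faces. We also show that
acyclicity cannot simply be deleted: for $3\le n<d$ there is a connected,
$d$-valent, three-independent one-skeleton in $\RR^n$, with convex two-faces and
a single minimum, whose cohomology ring is not free.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $\fg$ be a real vector space of dimension $n\ge2$, let $\SS=\SS(\fg^*)$ be the
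ring of polynomial functions on $\fg$, and let $\Gamma$ be a finite graph each of
whose edges, $e$, carries a non-zero label $\alpha_e\in\fg^*$. The
\emph{cohomology ring}, $H(\Gamma,\alpha)$, consists of the maps
$f:V_\Gamma\to\SS$ such that $\alpha_e$ divides $f(p)-f(q)$ whenever $e$ joins $p$
to $q$. For the graph of a Hamiltonian GKM manifold this is the equivariant
cohomology ring of the manifold \cite{GKM}, and it is a free $\SS$-module.

Guillemin and Zara \cite{GZ1} axiomatized such graphs under the name of
\emph{abstract one-skeleta}. A generic $\xi\in\fg$ gives a one-skeleton an
orientation, $o_\xi$. If $\sigma_p$ is the number of edges pointing into $p$, the
number $b_{2i}(\Gamma)$ of vertices with $\sigma_p=i$ is independent of $\xi$. Let
us say that \emph{the Betti formula holds} if $H(\Gamma,\alpha)$ is a free
$\SS$-module with $b_{2i}(\Gamma)$ generators of degree $i$. (Linear forms have
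degree one here, so our degrees are half of those in \cite{GZ1}.) The main theorem
of \cite{GZ1} says that the Betti formula holds under three hypotheses:
\begin{enumerate}
\item any three labels at a vertex are linearly independent;
\item every two-face $F$ is \emph{convex}, that is, $b_0(F)=1$;
\item for some $\xi$, the orientation $o_\xi$ has no cycles.
\end{enumerate}
Here a \emph{two-face} is a connected component of the subgraph of edges with
labels in a given plane, whose labels span that plane.

The first hypothesis was removed by Guillemin and Zara \cite{GZ2} for one-skeleta
of GKM type, and by McDaniel \cite{Mc} in general. They showed that, in the
presence of (3), the Betti formula holds if and only if it holds for every
two-face. Hypothesis (3) supplies the Morse function on which all these proofs
depend. It is not, however, a necessary condition (see Proposition
\ref{prop:cyclic}), and when it is unavailable freeness is usually assumed, as in
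\cite{GKZ}. This leaves two questions. \emph{Exactly when is $H(\Gamma,\alpha)$
free, and exactly when does the Betti formula hold? Is hypothesis (3) needed at
all?}

To answer the first, recall that for $n=2$ the module $H(\Gamma,\alpha)$ is always
free \cite{Lu}. If its generators have degrees $a_i$, put
$\kappa(\Gamma,\alpha)=\sum\binom{a_i}{2}$. For any $n$ this number is defined for
each two-face, and also for the \emph{shadow}, $(\Gamma,\alpha|_P)$, obtained by
restricting the labels to a generic plane $P\subset\fg$.

\begin{maintheorem}\label{th:A}
For every labeled graph,
$$\kappa(\Gamma,\alpha|_P)\ \ge\ \sum_F\kappa(F),$$
the sum being over the two-faces. Equality holds if and only if $H(\Gamma,\alpha)$
is free, and its generators then have the same degrees as those of the shadow.
\end{maintheorem}

\begin{maintheorem}\label{th:B}
For a one-skeleton, the Betti formula holds if and only if
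$\sum_F\kappa(F)=\sum_p\binom{\sigma_p}{2}$ and the shadow satisfies the Morse
inequalities \eqref{eq:morse}.
\end{maintheorem}

Under (3) the Morse inequalities are automatic, and the first condition says that
the Betti formula holds for each two-face. Thus Theorem \ref{th:B} contains the
freeness theorems of \cite{GZ1}, \cite{GZ2} and \cite{Mc}, with a much shorter
proof. Under (1) the two-faces are polygons. Let $X$ be the cell complex obtained
by filling them in. In valence four we get a criterion which involves no
polynomials.

\begin{maintheorem}\label{th:C}
For a connected, four-valent, three-independent one-skeleton, $H(\Gamma,\alpha)$
is free if and only if $H^1(X;\RR)=0$. The Betti formula holds if and only if, in
addition, the two-faces are convex and $b_0(\Gamma)=1$.
\end{maintheorem}

For a connected graph the Betti formula forces $b_0(\Gamma)=1$. The strongest
form which the theorem of \cite{GZ1} could take is therefore the one in which (3)
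is replaced by this necessary condition. Our answer to the second question is that
this form is false.

\begin{maintheorem}\label{th:D}
For $3\le n<d$ there is a connected, $d$-valent, three-independent one-skeleton,
with labels spanning an $n$-dimensional space, such that all two-faces are convex,
$b_0(\Gamma)=1$, and $H(\Gamma,\alpha)$ is not free.
\end{maintheorem}

Theorem \ref{th:A} comes from the standard comparison of length with multiplicity
in commutative algebra, and is analogous to Yoshinaga's freeness criterion for
hyperplane arrangements \cite{Yo}. Theorem \ref{th:C} is a graph-theoretic
counterpart of results of Ayzenberg and Masuda on torus actions of complexity one
\cite{AM}. The non-free graph in \cite{GKZ} is unsigned, and is not a one-skeleton
in the sense used here.

The article has three chapters. The first sets up notation and treats graphs
labeled in a plane. The second proves Theorems \ref{th:A}, \ref{th:B} and
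\ref{th:C}. The third constructs the examples of Theorem \ref{th:D} from a branched
covering of $\RR^3$, and ends with two questions which we have not settled.

\section{\bf Labeled graphs and one-skeleta}

\subsection{\bf Labeled graphs}\label{ssec:labeled}

Graphs are finite and have no loops; $V$ and $E$ are the sets of vertices and of
unoriented edges. For a subspace $U\subset\fg^*$, let $\Gamma_U$ be the graph with
vertex set $V$ and with those edges whose labels lie in $U$. A two-face $F$ is a
component of some $\Gamma_U$, $\dim U=2$, whose labels span $U$. We write $U=U_F$
and regard $F$ as labeled in $U_F$, so that its cohomology is a module over
$\SS(U_F)$.

A subspace $W\subset\fg$ is \emph{generic} if the restriction $\fg^*\to W^*$ is
injective on every subspace spanned by at most $\dim W$ labels. If $W$ is generic
and $\dim W\ge3$, then $(\Gamma,\alpha|_W)$ has the same two-faces as
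$(\Gamma,\alpha)$.

Orient the edges arbitrarily. Then $H=H(\Gamma,\alpha)$ is the kernel of the
coboundary map
$$\SS^V\longrightarrow\bigoplus_{e\in E}\SS/(\alpha_e).$$
Let $C=C(\Gamma,\alpha)$ be its cokernel. Adjoining the relations $\alpha_e$ gives
an exact sequence
\begin{equation}\label{eq:seq}
0\to H\to\SS^V\oplus\SS(-1)^E\to\SS^E\to C\to0,
\end{equation}
so the Hilbert series of $H$ and $C$ are related by
\begin{equation}\label{eq:hilb}
(1-t)^nh_H(t)=|V|-|E|(1-t)+(1-t)^nh_C(t).
\end{equation}

\begin{lemma}\label{lem:depth}
$H$ is free if and only if $\operatorname{depth}C\ge n-2$. (The zero module has
infinite depth.)
\end{lemma}

\begin{proof}
By \eqref{eq:seq}, $H$ is free if and only if $C$ has projective dimension at most
two. Now apply the Auslander--Buchsbaum formula \cite{BH}.
\end{proof}

Call $(\Gamma,\alpha)$ \emph{reduced} if $\Gamma_U$ is a forest for every line $U$.
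Deleting an edge from a cycle whose labels are all proportional does not change the
cohomology of the graph, of its shadow or of its two-faces. We may therefore
assume, and will assume from now on, that all graphs are reduced.

\begin{lemma}\label{lem:local}
Let $\fp$ be a prime ideal of $\SS$ and $U=\fp\cap\fg^*$. If $\dim U\le1$, then
$C_\fp=0$. If $\dim U=2$, then
$$C_\fp=\bigoplus_{U_F=U}\bigl(C(F)\otimes_{\SS(U)}\SS\bigr)_\fp .$$
\end{lemma}

\begin{proof}
The modules $\SS/(\alpha_e)$ with $\alpha_e\notin U$ vanish at $\fp$, so we can
replace $\Gamma$ by $\Gamma_U$. Every component of $\Gamma_U$ which is not a
two-face is a tree, and on a tree the coboundary map is onto.
\end{proof}

\subsection{\bf Graphs labeled in a plane}\label{ssec:planar}

Let $n=2$. By Lemma \ref{lem:depth}, $H$ is free, of rank $|V|$. We call the degrees
$a_i$ of its generators the \emph{exponents}. By Lemma \ref{lem:local}, $C$ is
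finite-dimensional. The left side of \eqref{eq:hilb} is $\sum t^{a_i}$, and
differentiating at $t=1$ gives
\begin{equation}\label{eq:kappa}
\sum a_i=|E|,\qquad \kappa(\Gamma,\alpha)=\sum\binom{a_i}{2}=\dim C .
\end{equation}

Fix any orientation of $\Gamma$, and let $\sigma_p$ be the number of edges pointing
into $p$. For any $n$, we call the oriented graph \emph{perfect} if $H$ is free
with generators of degrees $\sigma_p$, $p\in V$. For $n=2$ the \emph{Morse
inequalities} are the following bounds on the homogeneous components of $H$:
\begin{equation}\label{eq:morse}
\dim H^m\le\sum_{p\in V}\max(m-\sigma_p+1,0),\qquad m\ge0 .
\end{equation}

\begin{lemma}\label{lem:morse}
Let $n=2$, and let the labels at each vertex be pairwise independent.
\begin{enumerate}
\item If the orientation is acyclic, the Morse inequalities hold.
\item If the Morse inequalities hold, then
$\kappa(\Gamma,\alpha)\le\sum_p\binom{\sigma_p}{2}$, with equality if and only if
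the graph is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is as in \cite{GZ1}. Order the vertices so that all edges point
upward. If $f\in H^m$ vanishes below $p$, then $f(p)$ is divisible by the product
of the labels of the $\sigma_p$ incoming edges. Such values form a space of
dimension at most $\max(m-\sigma_p+1,0)$, and summing over $p$ gives
\eqref{eq:morse}.

For the second part, $\sum\sigma_p=|E|=\sum a_i$. Hence
$$D(t)=\frac{\sum_pt^{\sigma_p}-\sum_it^{a_i}}{(1-t)^2}$$
is a polynomial, and $D(1)=\sum\binom{\sigma_p}{2}-\kappa$. The Morse inequalities
say that its coefficients are non-negative. Thus $D(1)\ge0$, with equality if and
only if $D=0$.
\end{proof}

\subsection{\bf One-skeleta}\label{ssec:skeleta}

Let $\Gamma$ be $d$-valent. For an oriented edge $e$, write $i(e)$ and $t(e)$ for
its endpoints and $\bar e$ for its reverse. Let $E_p$ be the set of oriented edges
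with $i(e)=p$. A labeling of the oriented edges makes $\Gamma$ a
\emph{one-skeleton} if the following axioms hold.
\begin{enumerate}[{A}1]
\item The labels $\alpha_e$, $e\in E_p$, are pairwise independent.
\item $\alpha_{\bar e}=-\alpha_e$.
\item There are bijections $\theta_e:E_{i(e)}\to E_{t(e)}$, with
$\theta_{\bar e}=\theta_e^{-1}$ and $\theta_e(e)=\bar e$, such that
$\alpha_{\theta_e(e')}\equiv\lambda\,\alpha_{e'}\pmod{\alpha_e}$ for some
$\lambda=\lambda(e,e')>0$.
\end{enumerate}
This is the definition of \cite{GZ1}, after the harmless rescaling which gives A2
this form. If $\xi\in\fg$ annihilates no label, $o_\xi$ orients each edge so that
$\alpha_e(\xi)>0$. The Betti formula says that $o_\xi$ is perfect. The numbers
$b_{2i}(\Gamma)$ do not depend on $\xi$ \cite[Theorem 1.3.1]{GZ1}, so
$b_{2i}=b_{2(d-i)}$.

Suppose that the one-skeleton is three-independent. By A3 each two-face $F$ is then
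a cycle, $e_1,\dots,e_m$. Write $\alpha_k=\alpha_{e_k}$. Since
$\theta_{e_k}(\bar e_{k-1})=e_{k+1}$,
\begin{equation}\label{eq:wedge}
\alpha_k\wedge\alpha_{k+1}=\lambda(e_k,\bar e_{k-1})\;\alpha_{k-1}\wedge\alpha_k .
\end{equation}
So the labels rotate in a fixed sense, by less than $\pi$ at each vertex, and by
$2\pi w$ in all, where $w\ge1$ is an integer. It follows that $o_\xi$ has $w$
sources and $w$ sinks on $F$. In particular $F$ is never an oriented cycle, and $F$
is convex if and only if $w=1$. Summation around the cycle identifies $C(F)$ with
$\SS(U_F)/(\alpha_1,\dots,\alpha_m)$, so
\begin{equation}\label{eq:polygon}
C(F)=\RR,\qquad\kappa(F)=1 .
\end{equation}
We denote by $X$ the complex obtained from $\Gamma$ by attaching a disk along each
two-face.

\section{\bf The module structure of $H(\Gamma,\alpha)$}

\subsection{\bf Freeness}

We show that the two sides of the inequality in Theorem \ref{th:A} are the number
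of generators and the rank of one module.

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $z_1,\dots,z_{n-2}$ be a basis of the annihilator of $P$ in $\fg^*$, and let
$A=\RR[z_1,\dots,z_{n-2}]$. Cokernels commute with base change, so
$$C/(z_1,\dots,z_{n-2})C=C(\Gamma,\alpha|_P).$$
Since $P$ is generic the shadow is reduced, and by \eqref{eq:kappa} this space has
dimension $\kappa(\Gamma,\alpha|_P)$. By Nakayama's lemma $C$ is a finitely
generated graded $A$-module, and its minimal number of generators is
$\kappa(\Gamma,\alpha|_P)$.

The rank of $C$ over $A$ is the value of $(1-t)^{n-2}h_C(t)$ at $t=1$. By the
associativity formula for multiplicities \cite[Section 4.7]{BH}, this is the sum,
over the homogeneous primes $\fp$ of height two, of the length of $C_\fp$ times the
multiplicity of $\SS/\fp$. By Lemma \ref{lem:local} only the primes $\fp=U\SS$,
$\dim U=2$, contribute, and for these $\SS/\fp$ has multiplicity one. A composition
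series of $C(F)$ gives a filtration of $C(F)\otimes_{\SS(U)}\SS$ with $\kappa(F)$
quotients, each isomorphic to a shift of $\SS/\fp$. Hence
$$\operatorname{rank}_AC=\sum_F\kappa(F).$$

The number of generators is at least the rank, with equality if and only if $C$ is
free over $A$. The depth of $C$ is the same over $A$ as over $\SS$, so this happens
if and only if $\operatorname{depth}C\ge n-2$. By Lemma \ref{lem:depth} that is
equivalent to the freeness of $H$.

Finally, if $C$ is free over $A$, then $(1-t)^{n-2}h_C(t)$ is the Hilbert series of
$C(\Gamma,\alpha|_P)$. The right side of \eqref{eq:hilb} is then the same for the
graph and for its shadow, so their generators have the same degrees.
\end{proof}

\begin{corollary}\label{cor:restrict}
Let $W\subset\fg$ be generic, with $\dim W\ge3$. Then $H(\Gamma,\alpha)$ is free if
and only if $H(\Gamma,\alpha|_W)$ is free, and in that case their generators have
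the same degrees.
\end{corollary}

\begin{proof}
The two labeled graphs have the same two-faces and, if we take $P\subset W$, the
same shadow.
\end{proof}

\subsection{\bf The Betti formula}

Theorem \ref{th:B} is the case $o=o_\xi$ of the following result, which needs
neither regularity nor the axioms A2 and A3.

\begin{theorem}\label{th:perfect}
Let the labels at each vertex of $\Gamma$ be pairwise independent, and let $o$ be
any orientation. Then $o$ is perfect if and only if
\begin{enumerate}[(a)]
\item $\sum_F\kappa(F)=\sum_p\binom{\sigma_p}{2}$, and
\item the shadow satisfies the Morse inequalities.
\end{enumerate}
Condition (a) holds if every two-face is perfect, and the converse is true if no
two-face contains an oriented cycle. Condition (b) holds if $o$ is acyclic.
\end{theorem}

\begin{proof}
If $o$ is perfect, then by Theorem \ref{th:A} the exponents of the shadow are the
$\sigma_p$ and $\kappa(\Gamma,\alpha|_P)=\sum_F\kappa(F)$. This gives (a) and (b).
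Conversely, assume (a) and (b). By Theorem \ref{th:A} and Lemma \ref{lem:morse},
$$\sum_F\kappa(F)\le\kappa(\Gamma,\alpha|_P)\le\sum_p\binom{\sigma_p}{2}
=\sum_F\kappa(F).$$
Equality on the left says that $H$ is free, with the exponents of the shadow.
Equality in the middle says that these exponents are the $\sigma_p$.

Let $\sigma_p^F$ be the number of edges of $F$ pointing into $p$. Each pair of edges
at a vertex lies in exactly one two-face, so
\begin{equation}\label{eq:pairs}
\sum_p\binom{\sigma_p}{2}=\sum_F\sum_{p\in F}\binom{\sigma_p^F}{2}.
\end{equation}
(For simple polytopes this count is used in \cite{JKK}.) The remaining assertions
follow from \eqref{eq:pairs} and Lemma \ref{lem:morse}, applied to the two-faces
and to the shadow.
\end{proof}

\begin{corollary}\label{cor:three}
For a three-independent one-skeleton, $H(\Gamma,\alpha)$ is free if and only if
$\kappa(\Gamma,\alpha|_P)$ is the number of two-faces. The Betti formula holds if
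and only if the two-faces are convex and the shadow satisfies the Morse
inequalities.
\end{corollary}

\begin{proof}
By \eqref{eq:polygon}, $\kappa(F)=1$. The term of \eqref{eq:pairs} belonging to $F$
is its number of sinks, $w$. So (a) holds if and only if $w=1$ for every $F$.
\end{proof}

\begin{remark*}
The proofs of Theorems \ref{th:A} and \ref{th:perfect} work without change over any
infinite field.
\end{remark*}

\subsection{\bf Three-independent one-skeleta}

For these one-skeleta the obstruction to freeness can be located in low degrees.
Let $d\ge3$, and let $W\subset\fg$ be a generic subspace of dimension three.
Restrict all labels to $W$, and let $N^m$ be the middle cohomology group of the
complex
\begin{equation}\label{eq:complex}
\bigoplus_p\SS^m(W^*)\longrightarrow\bigoplus_e\SS^m(W^*/\RR\alpha_e)
\longrightarrow\bigoplus_F\SS^m(W^*/U_F),
\end{equation}
whose maps are the cellular coboundary maps of $X$. In particular
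$N^0=H^1(X;\RR)$. Complexes of this kind are standard in the theory of splines
\cite{Sc}.

\begin{theorem}\label{th:half}
For a $d$-valent three-independent one-skeleton, $H(\Gamma,\alpha)$ is free if and
only if $N^m=0$ for $0\le m\le(d-3)/2$.
\end{theorem}

The proof uses Poincar\'e duality. The integral in the next lemma is that of
\cite{GZ2}, with the constants introduced in \cite{Mc}. For GKM graphs the duality
itself is proved in \cite{GKZ}.

\begin{lemma}\label{lem:dual}
If $H^1(X;\RR)=0$, then $\operatorname{Hom}_\SS(H,\SS)\simeq H(d)$.
\end{lemma}

\begin{proof}
For $e\in E_p$, let $\pi_e$ be the product of the labels of the other edges in
$E_p$. By A3, $\pi_{\bar e}\equiv\Lambda_e\pi_e\pmod{\alpha_e}$, where $\Lambda_e>0$
is the product of the $\lambda(e,e')$, $e'\ne e$. Clearly
$\Lambda_{\bar e}=\Lambda_e^{-1}$.

We claim that the product of the $\Lambda_e$ around a two-face $F$ is one. The
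factors coming from edges $e'$ of $F$ telescope, by \eqref{eq:wedge}. For the other
edges, choose $\eta\in\fg$ annihilating $U_F$ and no label outside $U_F$. Then
$\lambda(e,e')=\alpha_{\theta_e(e')}(\eta)/\alpha_{e'}(\eta)$, and these factors
also telescope.

Thus $\log\Lambda$ is a cocycle on $X$. By hypothesis there are $c_p>0$ with
$c_{t(e)}=\Lambda_ec_{i(e)}$. Put
$$\langle f,g\rangle=\sum_p\frac{c_p\,f(p)g(p)}{\prod_{e\in E_p}\alpha_e},
\qquad f,g\in H .$$
Localized at a prime $\fp$ of height one, $H$ is an orthogonal direct sum. There is
one summand for each edge with label in $\fp$, and one for each vertex lying on no
such edge. On a vertex summand the form is a unit. An edge summand has the basis
$x=(1,1)$, $y=(0,\alpha_e)$. The choice of the $c_p$ makes $\langle x,x\rangle$
regular at $\fp$, while $\langle x,y\rangle$ is a unit and
$\langle y,y\rangle\in\fp\SS_\fp$. So the form is regular and unimodular at every
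such $\fp$. It therefore defines a map $H\to\operatorname{Hom}_\SS(H,\SS)$, of
degree $-d$, which is an isomorphism in codimension one. By \eqref{eq:seq} $H$ is a
second syzygy, so both modules are reflexive, and the map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:half}]
By Corollary \ref{cor:restrict} we may assume that $\fg=W$. Let $\fm$ be the maximal
homogeneous ideal of $\SS$. The module $N=\bigoplus N^m$ is the kernel of
$$C\longrightarrow\bigoplus_F\SS/U_F\SS .$$
By Lemma \ref{lem:local} and \eqref{eq:polygon}, this map is an isomorphism at every
homogeneous prime other than $\fm$. So $N$ has finite length. The target has no
non-zero submodule of finite length, so $N$ is the local cohomology module
$H^0_\fm(C)$. By Lemma \ref{lem:depth}, $H$ is free if and only if $N=0$. This
proves that the condition is necessary.

Conversely, assume the condition. Let $\E$ be the sheaf on $\PP^2$ associated with
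$H$. It is reflexive, and hence locally free. From \eqref{eq:seq},
$$N^m=H^0_\fm(C)_m\simeq H^2_\fm(H)_m\simeq H^1(\PP^2,\E(m)).$$
Since $N^0=0$, Lemma \ref{lem:dual} gives $\E^\vee\simeq\E(d)$. By Serre duality,
$N^m$ is dual to $N^{d-3-m}$. But $N^m=0$ for $m<0$, and so for all
$m\le(d-3)/2$. Hence $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
The first assertion is Theorem \ref{th:half} for $d=4$. If the Betti formula holds,
then $b_0(\Gamma)=\dim H^0=1$, and the two-faces are convex by Corollary
\ref{cor:three}.

Conversely, let $H^1(X;\RR)=0$ and $b_0(\Gamma)=1$, and let the two-faces be convex.
Then $H$ is free, with generators of degrees $a_i$, say. By Lemma \ref{lem:dual}
the list of the $a_i$ is symmetric under $a\mapsto4-a$, and since $\Gamma$ is
connected it contains $0$ exactly once. The list of the $\sigma_p$ has the same two
properties. Such a list of $|V|$ non-negative integers is determined by the number,
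$x$, of ones in it, and for it
$$\sum\binom{a}{2}=(|V|-2-2x)+3x+6=|V|+x+4 .$$
For both lists this sum is the number of two-faces, by Corollary \ref{cor:three}
and by \eqref{eq:pairs} respectively. So the two lists coincide.
\end{proof}

\section{\bf One-skeleta with no acyclic orientation}

Most of this chapter concerns the case $d=4$, $n=3$ of Theorem \ref{th:D}. We take
$\fg=\RR^3$ and identify it with $\fg^*$ by the inner product. Our graph will
consist of the edges of a convex polytope, together with the dual graph of a
triangulated solid. This imitates the description of varieties of complexity one by
divisorial polytopes \cite{IS}. The difference is that our solid is a branched
covering whose boundary is disconnected, and this will produce a class in
$H^1(X;\RR)$.

\subsection{\bf A covering with three sheets}

Let $\beta_1,\dots,\beta_4$ be barycentric coordinates on $\RR^3$, with indices
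taken modulo four. Let $\Sigma_i$ be the set of points
$$(\beta_i,\beta_{i+1},\beta_{i+2},\beta_{i+3})=(2-r,\ r-1-r\mu,\ r\mu,\ 0),
\qquad r\ge0,\quad|\mu|\le\tfrac14 .$$
This is a planar sector, with apex at $r=0$, bounded by the two rays
$\mu=\pm\frac14$. We call $\{r\le2\}$ its \emph{near part} and $\{r\ge2\}$ its
\emph{far part}.

On $\Sigma_{i+1}$ we have $\beta_i=0$. So $\Sigma_i\cap\Sigma_{i+1}$ is the segment
$r=2$ of $\Sigma_i$, which in the parameters of $\Sigma_{i+1}$ is the segment
$\mu=0$, $\frac12\le r\le\frac32$. Thus each sector passes transversally, along its
whole width, through the interior of the near part of the next one. Opposite
sectors are disjoint. Indeed, at a point of $\Sigma_i\cap\Sigma_{i+2}$ we would have
$\beta_{i+1}=\beta_{i+3}=0$, and this forces $\beta_i\ge\frac23$ and
$\beta_{i+2}\ge\frac23$.

Let $L_1,\dots,L_8$ be the boundary rays of the sectors, and $L$ their union. The
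rays have distinct directions, and are disjoint except that they share their initial
points in pairs. Put $g_i=(0\,1)$ for $i$ odd and $g_i=(0\,2)$ for $i$ even. Take
three copies of $\RR^3-\bigcup\Sigma_i$, called the sheets $0$, $1$ and $2$. Glue
them by $g_i$ across the near part of $\Sigma_i$, and by $(1\,2)$ across every far
part. The monodromy around $\Sigma_i\cap\Sigma_{i+1}$ is
$$g_i\,g_{i+1}\,(1\,2)\,g_{i+1}=1,$$
so we obtain a three-sheeted covering of $\RR^3-L$.

Let $J$ be the line $\{(\frac74,-\frac34,-s,s):s\in\RR\}$. It crosses $\Sigma_1$ at
the point $r=\frac14$, $\mu=0$, and it meets no other sector. We will use two
properties of the covering:
\begin{equation}\label{eq:cover}
\parbox{0.82\textwidth}{crossing a far part preserves sheet $0$, while the lift of
$J$ which begins in sheet $0$ ends in sheet $1$.}
\end{equation}

\subsection{\bf A triangulated solid}\label{ssec:solid}

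Choose a simple polytope
$$Q=\{x\in\fg^*:\ell_j(x)\le0\text{ for all }j\},\qquad
\ell_j(x)=\langle x,\xi_j\rangle-1,$$
with facets $Q_j$, such that for $b=1,\dots,8$ the vector $\xi_b$ has the direction
of $L_b$ and the ray $\RR_+\xi_b$ meets the interior of $Q_b$. For instance,
circumscribe a polytope about the unit sphere, touching it at these eight directions
among others, and translate its facets slightly to make it simple.

Next choose a simplicial polytope $K\subset\fg$ with the following properties.
\begin{enumerate}[{K}1]
\item The near parts of the sectors lie in the interior of $K$.
\item $L_b$ leaves $K$ through the interior of a facet $T_b$. Let $\Delta_b$ be the
convex hull of $T_b$ and the initial point of $L_b$. The tetrahedra $\Delta_b$ miss
$J$, and are disjoint except for common apexes.
\item The outward normal ray of each facet of $K$ meets $\partial Q$ in the interior
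of a facet, and for $T_b$ this facet is $Q_b$. No vertex of $Q$ is orthogonal to an
edge of $K$.
\end{enumerate}
To find $K$, let $\hat\xi_b$ be the unit vector along $\xi_b$, take $R$ large, and
let $y_b$ be the point of $L_b$ on the plane $\langle\,\cdot\,,\hat\xi_b\rangle=R$.
The other points $y_{b'}$ and the near parts lie strictly on the inner side of this
plane. In it, choose a very small triangle $T_b$ around $y_b$. Take the convex hull
of these triangles and of a small polyhedral neighborhood of the near parts, and
perturb its vertices generically.

We call $\Delta_b$ a \emph{pit}, its apex the \emph{tip}, and its three faces other
than $T_b$ the \emph{walls}. Let $Z$ be the closure of $K-\bigcup\Delta_b$. It meets
$L$ only at the tips. By a theorem of Bing \cite[Section I.2]{Bi}, every finite
rectilinear simplicial complex in $\RR^3$ is a subcomplex of a rectilinear
triangulation of $\RR^3$. So we can triangulate $Z$ without subdividing the walls or
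the facets of $K$. The boundary triangles form a triangulated sphere, $B$, which is
obtained from $\partial K$ by replacing each $T_b$ with three walls. In $B$ we
regard the eight tips as distinct vertices.

Each open simplex of $Z$ of positive dimension has three lifts to the covering. Let
$\tilde Z$ be the collection of these lifts, with the induced incidences. The
tetrahedra around a lifted edge are arranged exactly as they are in $Z$. The lifted
boundary triangles form a closed triangulated surface, $\tilde B$, which covers $B$
and is branched only at the tips.

The surface $\partial K$ meets only far parts, and the complement of the tips in $B$
deformation retracts onto $\partial K-\bigcup\operatorname{int}T_b$. By
\eqref{eq:cover}, sheet $0$ therefore determines a component, $B_0$, of $\tilde B$.
Lifting a generic segment close to $J\cap K$, we also get the following.

\begin{lemma}\label{lem:path}
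There is a chain of adjacent tetrahedra of $\tilde Z$ leading from a triangle of
$B_0$ to a triangle of $\tilde B-B_0$. \qed
\end{lemma}

Finally, let $Z'$ be the convex hull of the $\xi_j$. This is the simplicial polytope
polar to $Q$. Triangulate it as a cone from the origin, and let $B'$ be its
boundary. Put
$$\cZ=\tilde Z\sqcup Z',\qquad\cB=\tilde B\sqcup B'.$$
For a triangle $T$ of $\cB$, let $\nu_T$ be its unit normal pointing out of the
tetrahedron which contains it. For an edge $s$ of $\cB$, let $\vartheta_s\in(0,2\pi)$
be the sum of the dihedral angles at $s$ of the tetrahedra containing it.

\subsection{\bf Drawing the boundary on a polytope}

We will attach to each vertex $v$ of $\cB$ an affine function $\phi_v$ on $\fg^*$,
whose linear part is the position of $v$ in $\fg$. We then draw the dual graph of
$\cB$ on $\partial Q$, as follows. A triangle $T=uvw$ is represented by a
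\emph{node}, $y_T$, at which $\phi_u=\phi_v=\phi_w$. An edge $s=uv$ is represented
by an \emph{arc} in $\partial Q\cap\{\phi_u=\phi_v\}$. The arc joins the nodes of the
two triangles containing $s$, and it leaves $y_{uvw}$ into the half-space
$\phi_u>\phi_w$. Let $\tau_s$ be the total angle through which the arc turns between
its endpoints. The drawing will have two further properties.
\begin{enumerate}[{D}1]
\item $\langle\nu_T,\xi_j\rangle>0$ whenever $y_T\in Q_j$.
\item $\tau_s+\vartheta_s<2\pi$.
\end{enumerate}

\emph{The surface $B'$.} Take $\phi_{\xi_j}=\ell_j$. The nodes and arcs are the
vertices and edges of $Q$. Here $\nu_T$ is a positive multiple of $y_T$ and
$\tau_s=0$, so D1 and D2 hold.

\emph{The surface $B$.} For the vertices of $K$ take
$\phi_v=\langle\,\cdot\,,v\rangle$. Intersecting $\partial Q$ with the normal fan of
$K$ gives a drawing of $\partial K$, in which again $\nu_T$ is a positive multiple of
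$y_T$. The arc of $s$, together with the segments from the origin to its endpoints,
bounds a convex polygon. The exterior angle of this polygon at the origin is the
dihedral angle of $K$ at $s$, which is at least $\vartheta_s$. This gives D2.

Now let $T_b=uvw$ have the tip $a$. Choose the constant term of $\phi_a$ so that
$\phi_a-\phi_u$ is small and positive at $y_{T_b}$. By K2, $\xi_b$ is a positive
combination of $u-a$, $v-a$ and $w-a$. So the set where
$\phi_a\ge\phi_u,\phi_v,\phi_w$ meets $Q_b$ in a small triangle around $y_{T_b}$,
with one corner on each of the three arcs ending there. Erase the interior of this
triangle. Use its corners as the nodes of the walls, and its sides as the arcs of
$au$, $av$ and $aw$. The new arcs have $\tau_s=0$. The walls satisfy D1, because
$\xi_b$ points from $a$ into the interior of the pit. We now have a drawing of $B$
whose arcs meet only at nodes.

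\emph{The surface $\tilde B$.} For a vertex $\tilde v$ over $v$, put
$\phi_{\tilde v}=\phi_v+\delta_{\tilde v}$, where the constants $\delta_{\tilde v}$
are very small and generic. Each node and each arc of $B$ is then replaced by three
nearby ones, and D1 and D2 persist. By K3 the new arcs avoid the vertices of $Q$ and
cross its edges transversally.

Every edge of $B$ has an unbranched endpoint, so the three lifts of an arc lie in
distinct parallel planes. Hence arcs of $\tilde B$ meet only near the nodes of $B$.
Near the node of a triangle $uvw$ we see three translates of a tripod. No center
lies on another tripod, since parallel legs lie on distinct lines. A point common to
all three tripods would give a relation
$$(\delta_{\tilde u}-\delta_{\tilde v})+(\delta_{\tilde v'}-\delta_{\tilde w'})
+(\delta_{\tilde w''}-\delta_{\tilde u''})=0,$$
in which the primes distinguish the three lifts of the triangle. This relation is
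non-trivial, because the triangle has an unbranched vertex. So it fails for generic
$\delta$.

Let $G$ be the union of all the arcs of $\cB$. Its vertices are the nodes, of valence
three, and the transversal \emph{crossings} of two arcs, of valence four. Each region
of $\partial Q-G$ lies in a facet and has all its angles less than $\pi$. It is
therefore a convex polygon.

\begin{lemma}\label{lem:inflate}
One can move the vertices of $G$ by an arbitrarily small amount so that the regions
become the facets of a convex polytope, $Q'$, and so that the arc of each edge $uv$
stays in the plane $\phi_u=\phi_v$.
\end{lemma}

\begin{proof}
Attach to each region $D$ an affine function $\Phi_D$ by the following rule. Crossing
the arc of an edge $uv$ of $\tilde B$, starting from the side $\phi_u>\phi_v$, adds
$\phi_v-\phi_u$. Crossing an edge of $Q$ changes nothing. These jumps add up to zero
around each vertex of $G$, so the rule is consistent. For $D\subset Q_j$ and $t>0$
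put
$$\ell_D=\ell_j+t\Phi_D .$$
Suppose that $D$ and $D'$ are separated by the arc of an edge $uv$ of $\cB$, with $D$
on the side $\phi_u>\phi_v$. Then
\begin{equation}\label{eq:jump}
\ell_{D'}-\ell_D\ \text{ is a positive multiple of }\ \phi_v-\phi_u .
\end{equation}

Let $y$ be a vertex of $G$. The planes of the arcs through $y$ meet in a line, which
is transversal to the facets of $Q$ containing $y$. For small $t$, let $y(t)$ be the
point of this line at which $\ell_D=0$, where $D$ is a region at $y$. By
\eqref{eq:jump} this point does not depend on the choice of $D$, and $y(t)\to y$ as
$t\to0$.

For small $t$, each $D$ thus becomes a convex polygon $D(t)$ in the plane $\ell_D=0$,
and these polygons form a sphere which is star-shaped about the origin. By
\eqref{eq:jump}, $\ell_{D'}$ is negative on $D(t)$ away from the common side of $D$
and $D'$. So the sphere is strictly convex along every edge. Hence it bounds a convex
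polytope with facets $D(t)$.
\end{proof}

From now on nodes and arcs are taken on $Q'$. For small $t$ property D2 still holds,
and by D1 the vector $-\nu_T$ points from $y_T$ into the interior of $Q'$.

\subsection{\bf The one-skeleton}\label{ssec:example}

The vertices of $\Gamma$ are the vertices of $Q'$ and the tetrahedra of $\cZ$. Its
edges are of two kinds.
\begin{enumerate}
\item Each edge of $Q'$ is an edge of $\Gamma$, labeled by its edge vector.
\item Each triangle of $\cZ$ gives an edge. An interior triangle joins the two
tetrahedra containing it. A triangle $T$ of $\cB$ joins its tetrahedron to $y_T$, and
we call this edge a \emph{chord}. In both cases the edge leaving a tetrahedron is
labeled by the outward unit normal of the triangle, and $\alpha_{\bar e}=-\alpha_e$.
\end{enumerate}

\begin{theorem}\label{th:example}
$(\Gamma,\alpha)$ is a connected, four-valent, three-independent one-skeleton. Its
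two-faces are convex, $b_0(\Gamma)=1$, and $H^1(X;\RR)\ne0$.
\end{theorem}

\begin{proof}
\emph{Independence.} At a tetrahedron the labels are its four outward normals. At a
crossing they are four edge vectors at a vertex of a convex polytope. At a node they
are three such edge vectors and $-\nu_T$, which is a strictly positive combination of
them. In each case any three labels are independent.

\emph{The two-faces.} Consider the following cycles in $\Gamma$:
\begin{enumerate}[(a)]
\item the boundary of a facet of $Q'$;
\item for an interior edge $s$ of $\cZ$, the cycle of tetrahedra around $s$;
\item for an edge $s$ of $\cB$, the chain of tetrahedra around $s$, closed up by two
chords and the arc of $s$.
\end{enumerate}
Each pair of edges at a vertex lies on exactly one of these cycles. The labels along
each cycle lie in a plane, which for (b) and (c) is the annihilator of $s$. By
three-independence these cycles are precisely the two-faces. For $e'\ne e$ in
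$E_{i(e)}$, define $\theta_e(e')$ to be the edge at $t(e)$, other than $\bar e$, of
the cycle through $e'$ and $e$.

\emph{Axiom A3.} We must show that $\alpha_{e'}$ and $\alpha_{\theta_e(e')}$ lie on
the same side of the line $\RR\alpha_e$ in their common plane. For cycles of type (a)
this is clear. Suppose that $e$ is the edge given by a triangle $uvw$, and that the
cycle is that of $uv$. Then $\alpha_e$ vanishes on $w-u$, and both of the other labels
are negative on $w-u$. At a tetrahedron this holds because the label is the outward
normal of its other face through $uv$. At a node it holds because the arc leaves into
$\phi_u>\phi_w$. Suppose finally that $e$ lies on the arc of $uv$. Then $e$ is a side
of the convex polygon $Q'\cap\{\phi_u=\phi_v\}$, and both of the other labels point
along or into this polygon. This proves A3.

\emph{Convexity.} By section \ref{ssec:skeleta}, the total rotation of the labels along
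a two-face is a positive multiple of $2\pi$. For type (a) it is $2\pi$. At a
tetrahedron the label rotates by the dihedral angle at $s$, so the total is $2\pi$ for
type (b) as well. For type (c) the tetrahedra contribute $\vartheta_s$, the crossings
contribute $\tau_s$, and each of the two nodes contributes less than $\pi$. By D2 the
total is less than $4\pi$, so it is $2\pi$.

\emph{The minimum.} The labels at a tetrahedron are positively dependent, so they
cannot all be positive on $\xi$. At a vertex of $Q'$ the labels are all positive on
$\xi$ if and only if the edge vectors of $Q'$ are, that is, if and only if this vertex
minimizes $\xi$ on $Q'$. Hence $b_0(\Gamma)=1$.

\emph{Connectedness.} The graph of $Q'$ is connected. From any tetrahedron, a generic
straight path leads through adjacent tetrahedra to a triangle of $\cB$, and so to a
node.

\emph{A cocycle.} Define a cochain $c$ to be $1$ on the chords of the triangles of
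$B_0$, oriented away from their nodes, and $0$ on all other edges. Cycles of types (a)
and (b) contain no chords. A cycle of type (c) contains two chords, traversed in
opposite senses, and their triangles lie in the same component of $\cB$. So $c$ is a
cocycle on $X$. Now close up the chain of Lemma \ref{lem:path} by its two chords and a
path in the graph of $Q'$. The sum of $c$ along this loop is $1$, so $c$ is not a
coboundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Take the product of the one-skeleton above with $d-4$ copies of the graph with one
edge, labeled by $d-4$ new coordinates. The result is a connected, $d$-valent,
three-independent one-skeleton with $b_0=1$, whose labels span a space of dimension
$d-1$. Its new two-faces are parallelograms, and $c$ pulls back to a cocycle which is
not a coboundary. Restrict the labels to a generic subspace of dimension $n$. Since
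$n\ge3$, this preserves three-independence, the two-faces and their convexity. It also
preserves $b_0$, which can be computed with a vector $\xi$ in the subspace. Since
$H^1(X;\RR)\ne0$, Theorem \ref{th:half} shows that $H(\Gamma,\alpha)$ is not free.
\end{proof}

\subsection{\bf Cyclic one-skeleta which satisfy the Betti formula}

By the theorem of \cite{GZ1}, the examples above have no acyclic orientation $o_\xi$.
A simpler version of the construction shows that cycles are not in themselves the
obstruction, so that Theorems \ref{th:B} and \ref{th:C} do apply to one-skeleta which
the earlier theorems exclude.

\begin{proposition}\label{prop:cyclic}
There is a connected, four-valent, three-independent one-skeleton for which the Betti
formula holds, although every orientation $o_\xi$ has a cycle.
\end{proposition}

\begin{proof}
Given $\xi\ne0$, one can weave three thin, disjoint tetrahedra into a triangle so that,
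in cyclic order, each is joined to the next by a segment of direction $\xi$ with
endpoints in their interiors. This condition is open in $\xi$, so finitely many such
triples serve for all $\xi$. Carry out the construction with no pits and one sheet, so
that $\tilde Z=K$. Place small, disjoint, homothetic copies of the triples inside $K$,
and use Bing's theorem to include them in the triangulation. A generic segment of
direction $\xi$ passes through tetrahedra along a path which is oriented for $o_\xi$.
So every $o_\xi$ has a cycle.

As before, the two-faces are convex and $b_0(\Gamma)=1$. The two-faces of types (a) and
(b) form three disjoint, simply connected complexes: $\partial Q'$, and the dual
two-skeleta of the balls $K$ and $Z'$. So any cocycle on $X$ is cohomologous to one
supported on the chords. By the relations of type (c), such a cocycle is constant on
the chords of $\partial K$, and constant on those of $B'$. It is therefore a coboundary.
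Now apply Theorem \ref{th:C}.
\end{proof}

\begin{remarks*}
\begin{enumerate}
\item The examples of Theorem \ref{th:D} are one-skeleta in the sense of \cite{GZ1} and
\cite{Mc}, and so belong to the class for which the main theorem of \cite{GZ1} is
stated. We do not know whether there is an example in which all the constants $\lambda$
of A3 are equal to one, as they are for GKM manifolds.
\item In these examples the obstruction is $N^0=H^1(X;\RR)$. For $d\ge5$, Theorem
\ref{th:half} allows obstructions $N^m$ with $m>0$. We do not know whether they can
occur for a connected one-skeleton with convex two-faces, $b_0(\Gamma)=1$ and
$H^1(X;\RR)=0$.
\end{enumerate}
\end{remarks*}

\end{document}
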